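\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Contradictory predictions with a given prior]{Contradictory predictions with a given prior\\ and with many outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conditional probability, coherent opinions, sharp inequality, total variation}
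\subjclass[2020]{60E15}

\begin{document}

\begin{abstract}
Several experts with a common prior and different information estimate the probability of an event. We find the largest possible probability that two of the estimates differ by at least a given amount, for every number of experts, every threshold and every prior probability of the event. The case of two experts solves a problem of Burdzy and Pitman. We also find the sharp bound when the experts forecast a random variable with $k$ values and the forecasts are compared in total variation. The extremal models are constructed explicitly.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that several experts are asked whether some event will occur. They start from the same probability model, but each of them has seen different evidence. Their answers are then conditional probabilities of one event given different $\sigma$-fields. Such opinions are called coherent. They appear in statistics, where one wants to combine them \cite{DDM}, and in economics, where they describe the beliefs that can be induced in a group of Bayesian agents \cite{ABST,ABS}. Coherent opinions cannot be far apart too often, and this has been quantified in several ways; see \cite{BurPit,CO21} for the expected spread, \cite{Kr} for moments and covariance, and \cite{CP} for independent opinions.

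The known sharp bounds for the probability of a large disagreement treat all events alike. However, the prior probability of the event is usually known, and experts should seldom contradict each other about an event that is rare to begin with. We will determine exactly how the bound depends on the prior. We will also allow the question put to the experts to have more than two answers.

Here is the precise setting. A \emph{model} consists of a probability space $(\Omega,\calF,\P)$, an event $A\in\calF$ and sub-$\sigma$-fields $\calG_1,\dots,\calG_n$ of $\calF$, where $n\geq2$. For $\delta\in(0,1)$, put
\begin{align*}
X_i=\P(A\mid\calG_i),\qquad B=\Big\{\max_{i,l}|X_i-X_l|\geq1-\delta\Big\}.
\end{align*}
Let $\lambda_n(\delta)$ be the supremum of $\P(B)$ over all models, and let $\lambda_n(\delta,p)$ be the supremum over the models with $\P(A)=p$. Passing from $A$ to $A^c$ shows that $\lambda_n(\delta,p)=\lambda_n(\delta,1-p)$.

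Burdzy and Pal \cite{BurPal} proved that $\lambda_2(\delta)=2\delta/(1+\delta)$ for $\delta<1/2$. Cichomski and Os\k{e}kowski \cite{CO22} extended this to
\begin{align}\label{known}
\lambda_n(\delta)=\min\Big\{1,\frac{n\delta}{1+\delta}\Big\},\qquad n\geq 2,\quad \delta<1/2.
\end{align}
Burdzy and Pitman \cite{BurPit} observed that $\lambda_2(\delta,p)\leq 2p(1-p)/(1-\delta)$, and that the value $2\delta/(1+\delta)$ is reached when $p$ lies between $2\delta/(1+\delta)$ and $(1-\delta)/(1+\delta)$. They asked for $\lambda_2(\delta,p)$ for the other values of $p$, when $\delta\leq1/2$ \cite[Problem 5.4]{BurPit}. Our main result gives $\lambda_n(\delta,p)$ for all values of the three parameters.

\begin{theorem}\label{main}
Let $n\geq2$, $0<p\leq1/2$ and $q=1-p$.

(i) If $0<\delta<1/2$ then
\begin{align}\label{main1}
\lambda_n(\delta,p)=\min\Big\{1,\ \frac{n\delta}{1+\delta},\ \min_{0\leq x\leq\delta}\Phi(x,p)\Big\},
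\end{align}
where
\begin{gather*}
\Phi(x,p)=1-\frac{\big(a(x)-n\delta(2x+1-\delta)\big)\,p+\big(b(x)-nx^2\big)\,q}{\max\{a(x),b(x)\}},\\
a(x)=\delta(1-\delta)+2(1+\delta)x,\qquad b(x)=x^2+(x+1-\delta)^2.
\end{gather*}

(ii) If $1/2\leq\delta<1$ then
\begin{align}\label{main2}
\lambda_n(\delta,p)=\min\Big\{1,\ \frac{n\delta p}{1-\delta},\ 2n\delta p+(2\delta-1)q\Big\}.
\end{align}

In both cases the supremum is attained.
\end{theorem}

For $\delta<1/2$ let
\begin{align}\label{xstar}
x_*=\delta-\sqrt{(3\delta-1)_+/2}\ \in(0,\delta].
\end{align}
On each of the intervals $[0,x_*]$ and $[x_*,\delta]$, the function $\Phi(\,\cdot\,,p)$ is a ratio of polynomials of degree at most two. So the minimum in \eqref{main1} can be found by solving quadratic equations. For two experts the result is as follows.

\begin{corollary}\label{two}
Let $0<\delta<1/2$ and
\begin{align*}
p_1=\frac{2x_*(x_*+1-\delta)}{2x_*+1-\delta},\qquad p_2=\frac{\min\{2\delta,1-\delta\}}{1+\delta}.
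\end{align*}
Then $p_1=p_2$ if $\delta\leq1/3$, and $p_1<p_2$ otherwise. We have
\begin{align}\label{curve}
\lambda_2(\delta,p)=1+\frac{p}{1-\delta}-\sqrt{1+\Big(\frac{p}{1-\delta}\Big)^2},\qquad 0<p\leq p_1.
\end{align}
The function $\lambda_2(\delta,\,\cdot\,)$ is affine on $[p_1,p_2]$ and equals $2\delta/(1+\delta)$ on $[p_2,1/2]$.
\end{corollary}

Together with the formula $\lambda_2(1/2,p)=2p$, which is a case of \eqref{main2}, this answers the question of Burdzy and Pitman. For example, if $\delta=0.1$ and $p=0.01$ then the exact bound is about $0.011$, while the bound of \cite{BurPal} is about $0.18$.

Our second theorem concerns a random variable $Z$ with values in $\{1,\dots,k\}$, $k\geq2$. Let $\Delta_k$ be the set of probability vectors $z=(z(1),\dots,z(k))$, with the total variation distance
\begin{align*}
d(z,z')=1-\sum_{j=1}^k\min\{z(j),z'(j)\}.
\end{align*}
In this setting a model has $Z$ in place of $A$, and we put
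\begin{align*}
X_i=\big(\P(Z=j\mid\calG_i)\big)_{1\leq j\leq k},\qquad B=\Big\{\max_{i,l}d(X_i,X_l)\geq1-\delta\Big\}.
\end{align*}
Thus $B$ occurs when there is some event $\{Z\in S\}$ on which two experts contradict each other. For $k=2$ we recover the original setting by taking $A=\{Z=1\}$ and identifying a number $z\in[0,1]$ with the vector $(z,1-z)$. Let $\Lambda_{n,k}(\delta)$ be the supremum of $\P(B)$ over all models.

\begin{theorem}\label{many}
Let $n,k\geq2$, $\delta\in(0,1)$ and $\theta=(k-1)\delta$. Then
\begin{align*}
\Lambda_{n,k}(\delta)=
\begin{cases}
\min\{1,\ n\theta/(1+\theta)\}&\text{if }\delta<1/k,\\
1&\text{if }\delta\geq1/k.
\end{cases}
\end{align*}
The supremum is attained with $Z$ uniformly distributed. If $\delta<1/k$, it is also attained with $Z$ having any prescribed law $\pi$ such that $\min_j\pi(j)\geq n\delta/(1+\theta)$.
\end{theorem}

The case $k=2$ is \eqref{known}. The last sentence of the theorem gives the sharp bound for every prior with full support, once $\delta$ is small enough. For $k\geq3$ we do not determine the sharp bound for all pairs $(\pi,\delta)$.

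The framework of the proofs is not new. Our upper bounds are instances of weak duality for the linear program studied by Arieli, Babichenko and Sandomirskiy \cite[Proposition 1]{ABS}. Kravchenko \cite{Kr} used this kind of duality to find the minimal covariance for every $p$ and the maximal moments of $|X_1-X_2|$ for $p=1/2$. Our constructions rest on the observation in \cite[Theorem 1]{ABS} that, given the outcome, predictions may be coupled arbitrarily. What we add is the choice of the dual functions and of the models that match them. No result from these papers is assumed below.

The method is easiest to see in the case of the known upper bound in \eqref{known}, which we will need later. The proof in \cite{BurPal} uses a long sequence of transformations of finite models, and the one in \cite{CO22} uses symmetrization and dynamic programming. A simple proof was requested in \cite[Problem 5.1]{BurPit}. The one below uses only the identity
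\begin{align}\label{cond}
\E\big[U(X_i)\bone_A+V(X_i)\bone_{A^c}\big]=\E\big[X_iU(X_i)+(1-X_i)V(X_i)\big],
\end{align}
which holds for nonnegative Borel functions $U$ and $V$ by conditioning on $\calG_i$.

\begin{proposition}\label{short}
(\cite{BurPal,CO22})
If $\delta<1/2$ then $\P(B)\leq n\delta/(1+\delta)$ in every model with two outcomes.
\end{proposition}

\begin{proof}
Let $c=\delta/(1+\delta)$, $f(0)=1$, and
\begin{align*}
f(w)=\min\{1,c/w\}\quad\text{for }0<w<1/2,\qquad f(w)=(w-1+c)_+/w\quad\text{for }1/2\leq w\leq 1.
\end{align*}
Then $wf(w)+(1-w)f(1-w)\leq c$ on $[0,1]$. Let $W_i=X_i\bone_A+(1-X_i)\bone_{A^c}$. By \eqref{cond}, $\E f(W_i)\leq c$.

On $B$, two of the $W_i$ take values $u,v$ with $v-u\geq1-\delta$. Hence $u<1/2<v$ and $u\leq\delta v$. Either $f(u)=1$, or
\begin{align*}
f(u)+f(v)\geq\frac cu+1-\frac{1-c}{v}\geq1,
\end{align*}
because $c/\delta=1-c$. So $\bone_B\leq\sum_if(W_i)$, and we take expectations.
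\end{proof}

\section{Proof of Theorem \ref{main}}

The first three lemmas give the upper bounds. The remaining ones produce models that attain them.

\begin{notation}
The numbers $n$ and $\delta$ are fixed. We write
\begin{align*}
t=1-\delta,\qquad \rho=\delta/t,\qquad r(z)=(1-z)/z\quad(0<z\leq1).
\end{align*}
The function $r$ is decreasing, $r(t)=\rho$ and $r(\delta)=1/\rho$. If $\delta<1/2$ and $x\in[0,\delta]$, we put $y=x+t$ and
\begin{align}\label{weights}
a=(1+\delta)(x+y)-t,\qquad b=x^2+y^2,\qquad m_1=\delta(x+y),\qquad m_0=x^2.
\end{align}
The positive numbers $a$ and $b$ are the $a(x)$ and $b(x)$ of Theorem \ref{main}, and
\begin{align}\label{Phi}
\Phi(x,p)=1-\frac{ap+bq-n(m_1p+m_0q)}{\max\{a,b\}}.
\end{align}
We use \eqref{Phi}, with $q=1-p$, as the definition of $\Phi$ for all $p\in(0,1)$. Note also that
\begin{align}\label{ba}
b-a=2(\delta-x)^2+1-3\delta.
\end{align}
\end{notation}

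\begin{lemma}\label{ineq}
Let $\delta<1/2$ and $x\in[0,\delta]$. If $u>0$ and $u+t\leq v\leq1$ then
\begin{align}
2m_1+m_0\big(r(u)+r(v)\big)&\geq a+b\,r(v),\label{I}\\
2m_0+m_1\big(r(u)+r(v)\big)&\geq b+a\,r(v).\label{II}
\end{align}
Moreover,
\begin{align}\label{eqII}
2m_0+m_1/\rho=b,
\end{align}
and if $x>0$ then \eqref{I} is an equality for $(u,v)=(x,y)$.
\end{lemma}

\begin{proof}
We have $y^2-x^2=t(x+y)$ and $2m_1-a=t-t(x+y)$. So the difference of the two sides of \eqref{I} is
\begin{align*}
2m_1-a+x^2r(u)-y^2r(v)=\frac{x^2}{u}+t-\frac{y^2}{v}.
\end{align*}
This vanishes for $(u,v)=(x,y)$. In general it is nonnegative, since the Cauchy--Schwarz inequality gives $x^2/u+t^2/t\geq(x+t)^2/(u+t)\geq y^2/v$.

Next, $2m_0+m_1/\rho=2x^2+t(x+y)=b$, which is \eqref{eqII}. Since $\delta-u\geq1-v$ and $u\leq\delta v$,
\begin{align*}
r(u)-\frac1\rho=\frac{\delta-u}{\delta u}\geq\frac{r(v)}{\delta^2}.
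\end{align*}
By \eqref{eqII}, the difference of the two sides of \eqref{II} is therefore at least $r(v)\big(m_1(1+\delta^{-2})-a\big)$. Finally, $m_1(1+\delta^{-2})=(\delta+1/\delta)(x+y)\geq a$.
\end{proof}

\begin{lemma}\label{upper1}
Let $\delta<1/2$ and $x\in[0,\delta]$. In every model with $\P(A)=p\in(0,1)$,
\begin{align}\label{weighted}
a\P(B\cap A)+b\P(B\cap A^c)\leq n(m_1p+m_0q).
\end{align}
Consequently, $\P(B)\leq\Phi(x,p)$.
\end{lemma}

\begin{proof}
Let $\ell(z)=m_1z+m_0(1-z)$. Define nonnegative functions on $[0,1]$ by
\begin{alignat*}{3}
U(z)&=\min\Big\{a,\frac{\ell(z)}{z}\Big\},&\qquad V(z)&=\frac{(\ell(z)-az)_+}{1-z},&\qquad&0\leq z\leq\delta,\\
U(z)&=\frac{(\ell(z)-b(1-z))_+}{z},&\qquad V(z)&=\min\Big\{b,\frac{\ell(z)}{1-z}\Big\},&\qquad&t\leq z\leq1,
\end{alignat*}
with the conventions $U(0)=a$ and $V(1)=b$, and by $U=V=0$ on $(\delta,t)$. Then
\begin{align}\label{budget}
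zU(z)+(1-z)V(z)\leq\ell(z),\qquad 0\leq z\leq1.
\end{align}

Suppose that $0\leq z$ and $z+t\leq z'\leq1$, so that $z\leq\delta$ and $z'\geq t$. We claim that
\begin{align}\label{pair}
U(z)+U(z')\geq a,\qquad V(z)+V(z')\geq b.
\end{align}
The first inequality is clear if $U(z)=a$. Otherwise $z>0$ and
\begin{align*}
U(z)+U(z')\geq m_1+m_0r(z)+m_1+(m_0-b)r(z')\geq a,
\end{align*}
by \eqref{I}. The second inequality is clear if $V(z')=b$. Otherwise $z'<1$ and
\begin{align*}
V(z')+V(z)\geq m_0+m_1r(1-z')+m_0+(m_1-a)r(1-z)\geq b,
\end{align*}
by \eqref{II} with $u=1-z'$ and $v=1-z$.

It follows from \eqref{pair} that
\begin{align*}
a\bone_{B\cap A}+b\bone_{B\cap A^c}\leq\sum_{i=1}^n\big(U(X_i)\bone_A+V(X_i)\bone_{A^c}\big).
\end{align*}
By \eqref{cond} and \eqref{budget}, each term of the sum has expectation at most $\E\ell(X_i)=\ell(p)$. This proves \eqref{weighted}. Hence
\begin{align*}
\max\{a,b\}\P(B^c)\geq a\P(B^c\cap A)+b\P(B^c\cap A^c)\geq ap+bq-n(m_1p+m_0q),
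\end{align*}
which says that $\P(B)\leq\Phi(x,p)$.
\end{proof}

\begin{lemma}\label{upper2}
Let $\delta\geq1/2$. In every model with $\P(A)=p$,
\begin{align}\label{weighted2}
\frac{1}{2t}\P(B\cap A)+\P(B\cap A^c)\leq n\rho p.
\end{align}
Consequently, $\P(B)\leq\min\{n\rho p,\ 2n\delta p+(2\delta-1)q\}$.
\end{lemma}

\begin{proof}
Let $g(z)=r(z)$ for $z\geq t$ and $g(z)=0$ for $z<t$. On $B$ we have $X_i\geq t$ for some $i$. So, by \eqref{cond},
\begin{align}\label{gsum}
\P(B\cap A^c)\leq\sum_i\E\big[(1-X_i)\bone_{\{X_i\geq t\}}\big]=\E\Big[\bone_A\sum_ig(X_i)\Big].
\end{align}
Every $g(X_i)$ is at most $\rho$. On $B$, either some $X_i$ is less than $t$, or some $X_i$ is at least $2t$. In the first case $g(X_i)=0\leq\rho-1/(2t)$, because $\delta\geq1/2$. In the second case $g(X_i)\leq r(2t)=\rho-1/(2t)$. Thus $\sum_ig(X_i)\leq n\rho-\bone_B/(2t)$, and \eqref{gsum} gives \eqref{weighted2}.

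Since $2t\leq1$, \eqref{weighted2} implies $\P(B)\leq n\rho p$. For the other bound, multiply \eqref{weighted2} by $2t$ and add the inequality $(1-2t)\P(B\cap A^c)\leq(1-2t)q$.
\end{proof}

\begin{notation}
We write $\pt{z}$ for the unit mass at a point $z$, $\pt{z,z'}$ for the unit mass at a pair $(z,z')$, and $|\nu|$ for the total mass of a measure $\nu$. If $\nu$ is a measure on pairs, $\nu^*$ is the sum of its two marginals.
\end{notation}

The next lemma is stated for $k$ outcomes because we will use it again in Section \ref{secmany}. The measure $\sigma$ will be the sum of the laws of the $n$ predictions, and $\nu_j$ will list the contradictions that occur when $Z=j$.

\begin{lemma}\label{build}
Let $\pi\in\Delta_k$ have positive coordinates. Let $\sigma$ be a finitely supported measure on $\Delta_k$, and let $\nu_1,\dots,\nu_k$ be finitely supported measures on $\{(z,z'):d(z,z')\geq1-\delta\}$. Suppose that for every $j$,
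\begin{align}\label{plan}
\sum_zz(j)\sigma(z)=n\pi(j),\qquad \nu_j^*(z)\leq z(j)\sigma(z)\ \text{ for all }z,\qquad |\nu_j|\leq\pi(j).
\end{align}
Then there is a model in which $Z$ has law $\pi$ and $\P(B)\geq\sum_j|\nu_j|$.
\end{lemma}

\begin{proof}
Let $\tau_j(z)=z(j)\sigma(z)-\nu_j^*(z)$. This is a nonnegative measure of mass $n\pi(j)-2|\nu_j|$. Choose $Z$ with law $\pi$. Given $Z=j$, generate a list of $n$ points of $\Delta_k$ as follows. With probability $|\nu_j|/\pi(j)$, draw the first two points as a pair from $\nu_j/|\nu_j|$ and the other $n-2$ points independently from $\tau_j/|\tau_j|$. With the remaining probability, draw all $n$ points independently from $\tau_j/|\tau_j|$. If $|\tau_j|=0$ then $n=2$ and $|\nu_j|=\pi(j)$, so no draw from $\tau_j$ is needed.

Let $\xi_1,\dots,\xi_n$ be the list rearranged in a uniformly random order, and let $\calG_i$ be generated by $\xi_i$. Since $(n-2)|\nu_j|+n(\pi(j)-|\nu_j|)=|\tau_j|$, we have
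\begin{align*}
n\P(\xi_i=z,\ Z=j)=\nu_j^*(z)+\tau_j(z)=z(j)\sigma(z).
\end{align*}
Therefore $\P(Z=j\mid\xi_i=z)=z(j)$, that is, $X_i=\xi_i$. The event $B$ occurs whenever a pair is drawn from one of the $\nu_j$.
\end{proof}

The following mixing argument also appears in \cite{BurPit,CO22}.

\begin{lemma}\label{mirror}
Suppose that some model has $\P(A)=p_0\leq1/2$. For every $p\in[p_0,1-p_0]$ there is a model with $\P(A)=p$ and the same value of $\P(B)$.
\end{lemma}

\begin{proof}
Enlarge the space by an independent event $D$, add $D$ to every $\calG_i$, and replace $A$ by $(A\cap D)\cup(A^c\cap D^c)$. The new predictions are $X_i$ on $D$ and $1-X_i$ on $D^c$, so $B$ does not change. The new prior is $p_0\P(D)+(1-p_0)\P(D^c)$, and $\P(D)$ is at our disposal.
\end{proof}

\begin{notation}
Let $\delta<1/2$. For $x\in(0,\delta]$ and $s\in[0,\infty]$, define $\alpha,\gamma\geq0$ by
\begin{align}\label{norm}
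\gamma/\alpha=s,\qquad \alpha\Big(\frac1x+\frac1y\Big)+\gamma\Big(1+\frac1\delta\Big)=n,
\end{align}
where $s=\infty$ means $\alpha=0$. Define $p$, $q$ and $\beta$ by
\begin{align}\label{pq}
np=2\alpha+\gamma/\rho,\qquad nq=\alpha\big(r(x)+r(y)\big)+2\gamma,\qquad \beta=\alpha r(y)+\gamma.
\end{align}
Then $p,q>0$, $p+q=1$, and all these numbers depend continuously on $(x,s)$. We call $p$ the \emph{prior} and $\alpha+\beta$ the \emph{value} of $(x,s)$. We call $(x,s)$ \emph{admissible} if $\alpha\leq p$ and $\beta\leq q$. With $h(x)=r(x)-(n-1)r(y)$, \eqref{pq} gives
\begin{align}\label{adm}
n(p-\alpha)=\gamma/\rho-(n-2)\alpha,\qquad n(q-\beta)=h(x)\alpha-(n-2)\gamma.
\end{align}
\end{notation}

\begin{lemma}\label{family}
Let $\delta<1/2$ and let $(x,s)$ be admissible.

(i) There is a model with $\P(A)=p$ and $\P(B)\geq\alpha+\beta$.

(ii) We have $\alpha+\beta=\Phi(x,p)$ in each of the following cases: $a\leq b$ and $\alpha=p$; $a=b$; $a\geq b$ and $\beta=q$.

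(iii) If $x=\delta$ or $s=\infty$ then $\alpha+\beta=n\delta/(1+\delta)$.
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{build} with $k=2$, $\pi=(p,q)$ and
\begin{gather*}
\sigma=\frac\alpha x\pt{x}+\frac\alpha y\pt{y}+\gamma\pt{0}+\frac\gamma\delta\pt{t},\\
\nu_1=\alpha\pt{x,y},\qquad \nu_2=\alpha r(y)\pt{x,y}+\gamma\pt{0,t}.
\end{gather*}
The first condition in \eqref{plan} is \eqref{pq}. The second holds because $r(y)\leq r(x)$. The third is admissibility, since $|\nu_1|=\alpha$ and $|\nu_2|=\beta$.

(ii) By the two equalities in Lemma \ref{ineq},
\begin{align*}
a\alpha+b\beta&=\alpha\big(a+b\,r(y)\big)+\gamma b\\
&=\alpha\big(2m_1+m_0(r(x)+r(y))\big)+\gamma(2m_0+m_1/\rho)=n(m_1p+m_0q).
\end{align*}
Hence
\begin{align*}
\Phi(x,p)=1-\frac{a(p-\alpha)+b(q-\beta)}{\max\{a,b\}}.
\end{align*}
In each of the three cases this equals $1-(p-\alpha)-(q-\beta)=\alpha+\beta$.

(iii) In both cases $\beta=\gamma$, and \eqref{norm} reads $(\alpha+\gamma)(1+1/\delta)=n$.
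\end{proof}

\begin{lemma}\label{path}
Let $\delta<1/2$. There is $p_e\in(0,1)$ with the following properties.

(i) Every $p\in(0,p_e]$ is the prior of an admissible pair $(x,s)$ whose value is $\Phi(x,p)$.

(ii) Some admissible pair with prior $p_e$ has value $1$ or $n\delta/(1+\delta)$.
\end{lemma}

\begin{proof}
We move $(x,s)$ along a continuous path of admissible pairs, each of which falls under Lemma \ref{family}(ii). Let $s_0=(n-2)\rho$. By \eqref{adm}, $\alpha\leq p$ is equivalent to $s\geq s_0$, with equality in one exactly when there is equality in the other. By \eqref{xstar} and \eqref{ba}, $a\leq b$ for $x\leq x_*$. If $x_*<\delta$ then $a=b$ at $x_*$ and $a\geq b$ on $[x_*,\delta]$.

\medskip
\emph{Step 1}. Keep $s=s_0$, so that $\alpha=p$, and let $x$ increase from $0$ towards $x_*$. As $x\downarrow0$ we have $r(x)\to\infty$ and $h(x)\to\infty$. Hence the prior tends to $0$, and $\beta<q$ for small $x$. End the path the first time that $\beta=q$ or $x=\delta$. If neither happens on $(0,x_*]$, then $x_*<\delta$ and we go on to Step 2.

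\medskip
\emph{Step 2}. Keep $x=x_*$, so that $a=b$, and let $s$ increase from $s_0$. The inequality $\alpha\leq p$ is preserved. If $n=2$ then $h(x)>0$, so $\beta\leq q$ for all $s$ by \eqref{adm}, and we end the path at $s=\infty$. If $n\geq3$, we increase $s$ up to $h(x_*)/(n-2)$, where $\beta=q$, and go on to Step 3.

\medskip
\emph{Step 3}. Let $x$ increase from $x_*$, with $s=h(x)/(n-2)$. Then $\beta=q$ and $a\geq b$. Initially $s>s_0$. End the path the first time that $s=s_0$ or $x=\delta$.

\medskip
At the endpoint of the path, either $\alpha=p$ and $\beta=q$, so the value is $1$, or Lemma \ref{family}(iii) applies. Let $p_e$ be the prior of the endpoint. This gives (ii). The prior is continuous along the path and tends to $0$ at its beginning, so (i) follows from the intermediate value theorem and Lemma \ref{family}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Proposition \ref{short} and Lemma \ref{upper1}, $\P(B)$ is at most the right hand side of \eqref{main1} in every model with $\P(A)=p$. It remains to find a model in which $\P(B)$ is at least one of the numbers under the minimum. If $p\leq p_e$, it is provided by Lemmas \ref{path}(i) and \ref{family}(i). If $p_e<p\leq1/2$, it is provided by Lemmas \ref{path}(ii), \ref{family}(i) and \ref{mirror}.

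(ii) The upper bound is Lemma \ref{upper2}. For the lower bound, let $\alpha\in[0,p]$, and now put
\begin{align*}
\beta=(np-\alpha)r(t)+\alpha r(2t)=n\rho p-\frac{\alpha}{2t}.
\end{align*}
Suppose that $\beta\leq q$, and let
\begin{gather*}
\sigma=(nq-\beta)\pt{0}+\frac{np-\alpha}{t}\pt{t}+\frac{\alpha}{2t}\pt{2t},\\
\nu_1=\alpha\pt{t,2t},\qquad \nu_2=(np-\alpha)r(t)\pt{0,t}+\alpha r(2t)\pt{0,2t}.
\end{gather*}
The conditions \eqref{plan} hold for $\pi=(p,q)$, because $\alpha\leq np-\alpha$ and $\beta\leq nq-\beta$. So there is a model with $\P(A)=p$ and $\P(B)\geq\alpha+\beta$.

If $n\rho p\leq q$, take $\alpha=0$ to get $\P(B)\geq n\rho p$. If $n\rho p-p/(2t)\leq q<n\rho p$, take $\alpha=2t(n\rho p-q)$. Then $\beta=q$ and $\P(B)\geq2n\delta p+(2\delta-1)q$. These two cases cover all $p\leq p_0$, where $p_0=1/(1+n\rho-1/(2t))$. For $p=p_0$ we have $\alpha=p$ and $\beta=q$, so $\P(B)=1$. By Lemma \ref{mirror}, $\P(B)=1$ is also attained for $p_0<p\leq1/2$.
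\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
By Lemmas \ref{upper1} and \ref{family}, every pair on the path in Lemma \ref{path} has value $\lambda_2(\delta,p)$, where $p$ is its prior. For $n=2$, Step 1 runs over all $x\in(0,x_*]$ with $\gamma=0$. The prior is $p=2xy/(x+y)$, which increases from $0$ to $p_1$, and the value is $2x/(x+y)=1-w$, where $w=t/(x+y)$. Since $p=(t/2)(1/w-w)$, we get $w=\sqrt{1+p^2/t^2}-p/t$. This proves \eqref{curve}.

If $\delta\leq1/3$, the path ends at $x=\delta$, with prior $p_1=p_2$. If $\delta>1/3$, it ends in Step 2, with prior $1/(1+2\rho)=p_2$. During Step 2 the value is $\Phi(x_*,p)=2(m_1p+m_0q)/a$. This is an affine function of $p$, and it is strictly increasing because $m_1>m_0$. At $p_1$ it equals $2x_*/(2x_*+t)$, which is less than its value $2\delta/(1+\delta)$ at $p_2$. So $p_1<p_2$. In both cases, Lemma \ref{mirror} and Proposition \ref{short} give $\lambda_2(\delta,p)=2\delta/(1+\delta)$ on $[p_2,1/2]$.
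\end{proof}

\section{Proof of Theorem \ref{many}}\label{secmany}

\begin{notation}
In the next two lemmas $\delta<1/k$, so $\theta<1$. Put $c=\theta/(1+\theta)$. We say that a coordinate $j$ is \emph{small} for $z\in\Delta_k$ if $z(j)\leq\delta$, and \emph{large} otherwise. Let $S(z)$ be the sum of $z(j)$ over the small coordinates. Every $z$ has a large coordinate, so $S(z)\leq\theta$. Define
\begin{align*}
U(z,j)=
\begin{cases}
\min\{1,\ c/S(z)\}&\text{if $j$ is small for $z$},\\
(c-S(z))_+/(1-S(z))&\text{if $j$ is large for $z$},
\end{cases}
\end{align*}
where $c/0=\infty$. Then $U\geq0$ and
\begin{align}\label{budgetk}
\sum_jz(j)U(z,j)=\min\{S(z),c\}+(c-S(z))_+=c.
\end{align}
\end{notation}

\begin{lemma}\label{smallmass}
If $d(z,z')\geq1-\delta$ then no coordinate is large for both $z$ and $z'$, and $S(z)+S(z')\leq\theta$.
\end{lemma}

\begin{proof}
The assumption says that $\sum_j\min\{z(j),z'(j)\}\leq\delta$, which gives the first claim. Since each of the two vectors has a large coordinate, at most $k-2$ coordinates are small for both. Such a coordinate contributes at most $\min\{z(j),z'(j)\}+\delta$ to $S(z)+S(z')$. Every other coordinate contributes exactly $\min\{z(j),z'(j)\}$. The total is at most $\delta+(k-2)\delta=\theta$.
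\end{proof}

\begin{lemma}\label{pairk}
If $d(z,z')\geq1-\delta$ then $U(z,j)+U(z',j)\geq1$ for every $j$.
\end{lemma}

\begin{proof}
If $j$ is small for both vectors, then each term is at least $c/\theta=1/(1+\theta)>1/2$. Otherwise, by Lemma \ref{smallmass} and symmetry, we may assume that $j$ is small for $z$ and large for $z'$. We may also assume that $U(z,j)=c/S(z)<1$. Lemma \ref{smallmass} gives $S(z)\leq\theta-S(z')\leq\theta(1-S(z'))$. Since $c/\theta=1-c$,
\begin{align*}
U(z,j)\geq\frac{1-c}{1-S(z')}=1-\frac{c-S(z')}{1-S(z')}\geq1-U(z',j).
\end{align*}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Suppose that $\delta\geq1/k$. Let $Z$ be uniform, let $\calG_1$ be trivial and let $\calG_2$ be generated by $Z$. Then $d(X_1,X_2)=1-1/k$ almost surely, so $\P(B)=1$.

Now let $\delta<1/k$. By Lemma \ref{pairk}, $\bone_B\leq\sum_iU(X_i,Z)$. Conditioning on $\calG_i$ and using \eqref{budgetk}, we get
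\begin{align*}
\E U(X_i,Z)=\E\sum_jX_i(j)U(X_i,j)=c.
\end{align*}
Hence $\P(B)\leq nc=n\theta/(1+\theta)$.

For the lower bound, let $e_1,\dots,e_k$ be the vertices of $\Delta_k$. Let $z_l\in\Delta_k$ have $1-\theta$ in position $l$ and $\delta$ in all other positions. Then $d(z_l,e_j)=1-\delta$ for $j\neq l$. Given $w_l,v_j\geq0$, put $W=\sum_lw_l$ and
\begin{align*}
\sigma=\sum_lw_l\pt{z_l}+\sum_jv_j\pt{e_j},\qquad \nu_j=\delta\sum_{l\neq j}w_l\pt{z_l,e_j}.
\end{align*}
The conditions \eqref{plan} become
\begin{align}\label{plank}
(1-\theta)w_j+\delta(W-w_j)+v_j=n\pi(j),\qquad \delta(W-w_j)\leq\min\{v_j,\pi(j)\}.
\end{align}
When they hold, Lemma \ref{build} gives a model with $\P(B)\geq\sum_j\delta(W-w_j)=\theta W$.

If $\pi$ is uniform, take $W=\min\{n/(1+\theta),1/\theta\}$, $w_j=W/k$ and $v_j=(n-W)/k$. Then \eqref{plank} holds and $\theta W=\min\{n\theta/(1+\theta),1\}$.

Finally, suppose that $\pi$ is not uniform and $\min_j\pi(j)\geq n\delta/(1+\theta)$. Then $1/k>2\delta/(1+\theta)$, that is, $(k+1)\delta<1$. Take
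\begin{align*}
W=\frac{n}{1+\theta},\qquad w_j=\frac{n\pi(j)-2\delta W}{1-(k+1)\delta},\qquad v_j=\delta(W-w_j).
\end{align*}
We have $\delta W\leq\pi(j)$, so $w_j\geq0$. We have $n-2k\delta W=(1-(k+1)\delta)W$, so the $w_j$ add up to $W$. The left hand side of the equality in \eqref{plank} is $(1-(k+1)\delta)w_j+2\delta W=n\pi(j)$, and $\delta(W-w_j)\leq\delta W\leq\pi(j)$. Thus \eqref{plank} holds and $\P(B)\geq n\theta/(1+\theta)$.
\end{proof}

\end{document}
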